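\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Syl}{Syl}

\begin{document}

\begin{center}\textbf{\large The Solvable Radical of a Finite Group\\ is the Intersection of Its Sylow Products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textsc{Abstract}. A Sylow product of a finite group $G$ is a product of Sylow subgroups of $G$, one for each prime divisor of $|G|$, taken in any order. We prove that an element of $G$ lies in every Sylow product if and only if it lies in the solvable radical of $G$. This answers a question of G.~Kaplan and D.~Levy.
\bigskip

\section{Introduction}

Let $G$ be a finite group, let $p_1,\dots,p_m$ be the prime divisors of $|G|$ in some order, and let $P_i$ be a Sylow $p_i$-subgroup of $G$. The set $P_1\cdots P_m$ is called a (complete) \textit{Sylow product} of $G$. We write $H(G)$ for the intersection of all Sylow products of $G$, and $\Rad(G)$ for the largest solvable normal subgroup of $G$.

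A solvable group coincides with each of its Sylow products. The converse was conjectured by P.~Hall \cite{Hall} and follows from J.~Thompson's work of 1968 \cite[Corollary 3]{Th}; see \cite{GT} for a refinement. D.~Holt and P.~Rowley \cite{HR} showed that a group may coincide with none of its Sylow products.

In 2005, G.~Kaplan and D.~Levy \cite{KL1} proved that $H(G)$ is a characteristic subgroup containing $\Rad(G)$, and raised the question of whether the two are equal. They treated Sylow factorizable groups in \cite{KL2}. In \cite{KL3} they proved the equality under the following more general hypothesis: for every composition factor of $G$ and every ordering of the primes, some element of some Sylow product of that factor has a unique factorization. To our knowledge, it is not known whether all simple groups have this property. We prove the equality with no hypothesis.

\begin{theorem}\label{t:main} $H(G)=\Rad(G)$ for every finite group $G$.
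\end{theorem}

Thus the Hall--Thompson solvability criterion extends to a description of the radical, as Thompson's two-generator criterion does by \cite{GKPS}. D.~Levy \cite{Lev10, Lev23} has related solvability and the radical to the \textit{numbers} of factorizations of elements in Sylow products. Theorem~\ref{t:main} uses only whether these numbers vanish. Our proof depends on the classification of finite simple groups. It chooses the ordering of the primes according to $G$, and we make no claim about the Sylow products with one prescribed ordering.

The proof compares two estimates for the size of a Sylow product in a minimal counterexample. The first is a lower bound.

\begin{theorem}\label{t:red} Let $G$ be a counterexample to Theorem~\ref{t:main} of least order. Then $H(G)$ contains a minimal normal subgroup $N\cong S^k$ of $G$, where $S$ is a nonabelian simple group and $C_G(N)=1$. For every ordering of the primes, $G/N$ has a Sylow product with this ordering of size at least $(4/5)^{k-1}|G/N|$.
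\end{theorem}

The upper bound comes from a property of simple groups. Call a solvable subgroup $D$ of a simple group $S$ \textit{full} if every $\Aut(S)$-conjugate of $D$ is an $S$-conjugate of $D$ and $|S:N_S(D)|$ is coprime to $|D|$. Sylow subgroups are full, and so are nilpotent Hall subgroups, by Wielandt's conjugacy theorem.

\begin{prop}\label{p:simple} Every nonabelian finite simple group $S$ satisfies one of the following.

$(\mathrm a)$ $S\cong A_n$, where $n\geqslant7$ is a prime power.

$(\mathrm b)$ There are subgroups $Y_1,\dots,Y_t$ of $\Aut(S)$ such that $Y_iS=\Aut(S)$ for all $i$, the greatest common divisor of their indices is $1$, and $S\not\subseteq Y_1\cdots Y_t$.

$(\mathrm c)$ There are a prime divisor $r$ of $|S|$, a Sylow $r$-subgroup $R$ of $\Aut(S)$, and full subgroups $A,B$ of $S$ such that $|A|,|R|,|B|$ are pairwise coprime and $|ARB|\leqslant\frac45|A||R||B|$.
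\end{prop}

Section 2 contains preliminary results. Theorem~\ref{t:red} is proved in Section 3, Proposition~\ref{p:simple} in Section 4, and Theorem~\ref{t:main} in Section 5.

\section{Notation and Preliminaries}

All groups are finite. We write $\pi(n)$ for the set of prime divisors of $n$, $\pi(G)$ for $\pi(|G|)$, and $n_\pi$ for the $\pi$-part of $n$. A Sylow product may include trivial factors for primes outside $\pi(G)$. A group with trivial center is identified with its group of inner automorphisms. Orders, subgroups and characters of individual simple groups are taken from \cite{Atlas}. Throughout, $\lambda=5/4$.

The first three parts of the next lemma are known (see \cite{KL1}).

\begin{lemma}\label{l:H} $(1)$ Let $D\trianglelefteq G$ be solvable. A product of Sylow subgroups of $G$ that involves every prime in $\pi(D)$ is a union of cosets of $D$.

$(2)$ $H(G)$ is a normal subgroup containing $\Rad(G)$, and every Sylow product is a union of its cosets.

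$(3)$ If $M\trianglelefteq G$, then $H(G)M/M\leqslant H(G/M)$.

$(4)$ If $G_1$ has prime power index in $G$, then $H(G)\cap G_1\leqslant H(G_1)$.
\end{lemma}

\begin{proof} (1) If $D\ne1$, take $p$ with $O_p(D)\neq1$. This normal subgroup lies in one of the factors, so we may pass to $G/O_p(D)$ and use induction.

(2) Let $Z=P_1\cdots P_m$ and $z=x_1\cdots x_m$ with $x_i\in P_i$. Then
\begin{equation}\label{e:shift}
z^{-1}Z=P_1^{x_2\cdots x_m}P_2^{x_3\cdots x_m}\cdots P_m
\end{equation}
is a Sylow product. Hence $ZH(G)=Z$ for all $Z$. So the normal subset $H(G)$ is a subgroup, and it contains $\Rad(G)$ by (1).

(3) Every Sylow product of $G/M$ is the image of one of $G$.

(4) Let the index be a power of $p$. In a Sylow product of $G_1$, enlarge the $p$-factor to some $P\in\Syl_p(G)$. We obtain a Sylow product of $G$. In any factorization of an element of $G_1$ in this product, the factor from $P$ lies in $P\cap G_1$, since all other factors lie in $G_1$.
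\end{proof}

Fix an ordering of the primes, and choose the subgroups $P_i\in\Syl_{p_i}(G)$ independently and uniformly. Let $\delta(G)$ be the expected value of $|P_1\cdots P_m|/|G|$. Let $\mu(G)\geqslant1$ be the expected number of solutions of $x_1\cdots x_m=1$ with $x_i\in P_i$.

Now choose also $x_i\in P_i$ independently and uniformly, and let $\nu$ be the number of factorizations of $x_1\cdots x_m$ in $P_1\cdots P_m$. The subgroups in \eqref{e:shift} are again independent and uniform, so
\begin{equation}\label{e:nu}
\mu(G)=\mathbb E(\nu),\qquad \delta(G)=\mathbb E(1/\nu)\geqslant 1/\mu(G).
\end{equation}

\begin{lemma}\label{l:delta} For every ordering, $\delta(G)\geqslant\prod_T\mu(T)^{-1}$, where $T$ runs over the nonabelian factors of a composition series of $G$.
\end{lemma}

\begin{proof} By \eqref{e:nu} it suffices to show that $\delta(G)\geqslant\delta(G/M)\delta(M)$ for $M\trianglelefteq G$. Fix the $P_i$ and put $Q_i=P_i\cap M$. Consider a coset $y_1\cdots y_mM$ with $y_i\in P_i$. For $n_i\in M$, its intersection with $P_1^{n_1}\cdots P_m^{n_m}$ contains $\prod_i(y_iQ_i)^{n_i}$. This set is a translate of $\prod_iQ_i^{n_iz_i}$, where $z_i=y_{i+1}^{n_{i+1}}\cdots y_m^{n_m}$. If $n_m,\dots,n_1$ are chosen in turn uniformly, the $Q_i^{n_iz_i}$ are independent uniform Sylow subgroups of $M$. So the intersection has expected size at least $\delta(M)|M|$. Now sum over the cosets and average over the $P_i$.
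\end{proof}

The formula in the next lemma is known, cf.\ \cite{Gal, Lev10}.

\begin{lemma}\label{l:mu} Let $T$ be a group with $|\pi(T)|=m$, and let $a\ne b$ be primes.

$(1)$ $\mu(T)=\sum_{\chi\in\mathrm{Irr}(T)}\chi(1)^{2-m}\prod_{i}[\chi_{P_i},1_{P_i}]$.

$(2)$ $\mu(T)\leqslant|T|_{\{a,b\}'}$.

$(3)$ Let $r_1,\dots,r_j\notin\{a,b\}$ be distinct primes with $|T|_{r_i}=r_i$, and let $c_i$ be the order of the centralizer of an element of order $r_i$. Then
$$\mu(T)\leqslant\sum_{i=1}^j\frac{(r_i-1)c_i}{r_1\cdots r_i}+\frac{|T|_{\{a,b\}'}}{r_1\cdots r_j}.$$
\end{lemma}

\begin{proof} (1) The average of the conjugates of $\sum_{x\in P_i}x$ acts in the representation with character $\chi$ as the scalar $|P_i|[\chi_{P_i},1_{P_i}]/\chi(1)$. Take the coefficient of $1$ in the product of these averages.

(2) In a solution, the $a$-factor and the $b$-factor are determined by the others, because an $a$-group and a $b$-group intersect trivially.

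(3) Fix the $P_i$. There are $|T|(r_i-1)/(r_1\cdots r_i)$ tuples in $\prod_l P_l$ whose $r_i$-entry is nontrivial and whose entries for $r_1,\dots,r_{i-1}$ are trivial. If the entries of such a tuple are conjugated independently at random, the product is $1$ with probability at most $c_i/|T|$. The remaining solutions are counted as in (2).
\end{proof}

For subgroups $A,R,B$ of pairwise coprime orders put
$$\rho(A,R,B)=\frac{|ARB|}{|A||R||B|}.$$
This is the number of $(A,B)$-double cosets meeting $R$, divided by $|R|$. Hence it does not increase when $A$ and $B$ are enlarged, provided the orders remain coprime. A \textit{thin $r$-triple} of a nonabelian simple group $T$ is such a triple with $A,B\leqslant T$, $R\in\Syl_r(\Aut(T))$ and $\rho(A,R,B)\leqslant4/5$.

In the next proof the direct factors are identified compatibly with a subgroup permuting them, as in F.~Gross's construction of Hall subgroups \cite[Theorem 3.4]{Gross}.

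\begin{lemma}\label{l:power} Let $(A,R_T,B)$ be a thin $r$-triple of $T$. Let $L=L_1\times\dots\times L_t$ be a normal subgroup of a group $X$, where $L_j\cong T$, and let $R\in\Syl_r(X)$. Then there are isomorphisms $\alpha_j,\beta_j\colon T\to L_j$ such that $A^*=\prod\alpha_j(A)$ and $B^*=\prod\beta_j(B)$ satisfy $\rho(A^*,R,B^*)\leqslant(4/5)^t$.
\end{lemma}

\begin{proof} In each $R$-orbit on the factors, identify one $L_j$ with $T$ so that $N_R(L_j)$ induces a subgroup of $R_T$, and transport the identification by elements of $R$. Then all isomorphisms between factors induced by $R$ lie in $R_T$, and $R\cap L=Q^t$, where $Q=R_T\cap T$.

Put $A^*=A^t$ and $B^*=\prod B^{y_j}$ with independent uniform $y_j\in R_T$. For $x\in R$ we have $(A^*)^x=\prod A^{x_j}$ with $x_j\in R_T$, so
$$|A^*xQ^tB^*|=\prod_j|A\,x_jy_j^{-1}Q\,B|.$$
The factors on the right are independent. Distinct cosets of $Q$ in $R_T$ lie in distinct cosets of $T$, so each factor has mean $|AR_TB|/|R_T:Q|\leqslant\frac45|A||Q||B|$. Summing over the cosets $xQ^t$, we see that the mean of $\rho(A^*,R,B^*)$ is at most $(4/5)^t$.
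\end{proof}

Let $d(T)$ be the least degree of a faithful permutation representation of $T$. The next statement is a special case of A.~Mar\'oti's theorem.

\begin{lemma}\label{l:Mar}\emph{\cite[Theorem 1.1]{Mar}} If a nonabelian simple group $T$ is neither an alternating nor a Mathieu group, and $d=d(T)$, then $|T|<d^{1+\lfloor\log_2d\rfloor}$.
\end{lemma}

We use it together with the elementary inequality
\begin{equation}\label{e:190}
n^{1+\lfloor\log_2n\rfloor}\leqslant\lambda^{n-1}\qquad(n\geqslant190).
\end{equation}

For the rest of this section, $S=\mathbf G^F/Z(\mathbf G^F)$ is a simple group of Lie type over a field of order $q\geqslant4$, not of type $^2B_2$ or $^2G_2$, with $\mathbf G$ simply connected. A \textit{root $SL_2$-subgroup} of $S$ is the image of $\mathbf L^F\cong SL_2(q)$, where $\mathbf L$ is $F$-stable and generated by two opposite root subgroups. For $^2F_4(q)$ we take instead the derived subgroup $\mathbf L$ of a Levi subgroup defined by the two end nodes. A \textit{commuting family} is a set of root $SL_2$-subgroups whose groups $\mathbf L$ commute pairwise. The subgroups given by long roots are called \textit{fundamental}.

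\begin{lemma}\label{l:Asch}\emph{(\cite{Asch}, see \cite[Theorem 4.10.6]{GLS})} Let $q$ be odd, $S\not\cong PSL_2(q)$, and $P\in\Syl_2(S)$. The fundamental subgroups $J$ with $J\cap P\in\Syl_2(J)$ commute pairwise.
\end{lemma}

These subgroups form a commuting family, since an element centralizing a nontrivial long root element centralizes its root subgroup.

\begin{lemma}\label{l:tori} For $\eta=\pm1$, the group $S$ has a full subgroup $D_\eta$ of odd order with $\pi(D_\eta)\subseteq\pi(q-\eta)$ and the following property. If $J_1,\dots,J_t$ is a commuting family and $C_j\leqslant J_j$ are cyclic subgroups of odd order dividing $q-\eta$, then $C_1\cdots C_t$ lies in a conjugate of $D_\eta$.
\end{lemma}

\begin{proof} Suppose first that $S\ne{}^2F_4(q)$. Call a torus on which $F$ acts as $x\mapsto x^{\eta q}$ an $\eta$-torus. These are the $\Phi_1$- and $\Phi_2$-tori. By the Sylow theorem of M.~Brou\'e and G.~Malle \cite{BM} (see \cite[Theorem 25.11]{MT}), the maximal $\eta$-tori are conjugate under $\mathbf G^F$. Let $\mathbf S$ be one of them, and let $D_\eta$ be the image in $S$ of the odd part of $\mathbf S^F$. Automorphisms of $S$ are induced by bijective endomorphisms of $\mathbf G$ commuting with $F$, so they preserve the class of $D_\eta$.

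Let $r$ be an odd prime dividing $q-\eta$. By the order formulas, $|\mathbf G^F|_r$ is the $r$-part of $|\mathbf S^F|\cdot|N_{\mathbf G^F}(\mathbf S):C_{\mathbf G^F}(\mathbf S)|$. The only exception is an additional factor $3$ for $^3D_4(q)$ and $r=3$, which is accounted for by the centralizer, of order $(q-\eta)(q^3-\eta)$. Thus $D_\eta$ is full. Each $C_j$ comes from an $\eta$-torus of the corresponding group $\mathbf L$, and a product of commuting $\eta$-tori is an $\eta$-torus. This gives the stated property.

For $^2F_4(q)$ the same argument applies with the version of the Sylow theorem for Ree groups in \cite{BM}. Here $D_\eta$ is a maximal torus of order $(q-\eta)^2$, with Weyl group of order $16$ if $\eta=1$ and $48$ if $\eta=-1$.
\end{proof}

\section{Reduction for a Minimal Counterexample}

We first bound the product in Lemma~\ref{l:delta} for primitive permutation groups. Large alternating groups in their natural action are not covered by this bound, and we deal with them by a structural argument.

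Let $\mathcal X$ be the list
$$A_5,\ A_7,\ A_8,\ A_9,\ PSL_2(7),\ PSL_2(8),\ M_{11},\ M_{23}.$$
Each of these groups has a conjugacy class of subgroups of prime power index ($5,7,8,9,8,9,11,23$, respectively) that is invariant under all automorphisms. For a simple group $T$, put $w(T)=1$ if $T$ is abelian or in $\mathcal X$, and $w(T)=\mu(T)$ otherwise. Put $w^+(A_s)=\lambda^{s-1}w(A_s)$ for $s\geqslant9$, and $w^+(T)=w(T)$ for other simple $T$. Extend $w$ and $w^+$ to all groups by multiplying over the factors of a composition series.

\begin{lemma}\label{l:wsimple} Let $T$ be a nonabelian simple group.

$(1)$ $w^+(T)\leqslant|T|_{2'}$.

$(2)$ If $s\geqslant9$, then $w(A_s)\leqslant\lambda^{s(s-3)/2}$ and $w^+(A_s)\leqslant\lambda^{s(s-1)/2-1}$.

$(3)$ If $T$ is not $A_s$ with $s\geqslant10$, then $w^+(T)\leqslant\lambda^{d(T)-1}$.
\end{lemma}

\begin{proof} We have $w(T)\leqslant|T|_{\{2,3\}'}$. Since $\lambda^{s-1}\leqslant3^{\lfloor s/3\rfloor}$ for $s\geqslant 9$, this gives (1).

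For $s=9,\dots,13$ the numbers $(s!)_{\{2,3\}'}$ are $35$, $175$, $1925$, $1925$, $25025$, and each is less than $\lambda^{s(s-3)/2}$. For $s\geqslant14$ we have $s\leqslant\lambda^{s-2}$, so (2) follows by induction.

In (3) we may assume that $T\notin\mathcal X$ and, by Lemma~\ref{l:Mar} and \eqref{e:190}, that $d=d(T)<190$. We use the known minimal degrees \cite[Table 4]{GMPS}, \cite{Atlas}.

Let $T=PSL_2(q)$ with $q\geqslant17$, so that $d=q+1$. By Lemma~\ref{l:mu}(2), $\mu(T)\leqslant(q^2-1)/8$ for odd $q$, and $\mu(T)\leqslant q^2-1$ for even $q$. In both cases $\mu(T)\leqslant\lambda^q$. The other groups with $d<50$ are listed in the table.

\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
$T$&$d$&$\mu\leqslant$&$\lfloor\lambda^{d-1}\rfloor$&$T$&$d$&$\mu\leqslant$&$\lfloor\lambda^{d-1}\rfloor$\\ \hline
$A_6$&6&2&3&$M_{24}$&24&58&169\\
$PSL_2(11)$&11&7&9&$PSU_4(2)$&27&5&330\\
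$M_{12}$&12&11&11&$PSU_3(3)$&28&7&413\\
$PSL_3(3)$&13&13&14&$Sp_6(2)$&28&35&413\\
$PSL_2(13)$&14&12&18&$PSL_3(5)$&31&93&807\\
$PSL_2(16)$&17&15&35&$PSL_5(2)$&31&315&807\\
$PSL_3(4)$&21&35&86&$PSL_4(3)$&40&65&6018\\
$M_{22}$&22&45&108&&&&\\ \hline
\end{tabular}
\end{center}

Lemma~\ref{l:mu}(1) gives $\mu(A_6)=1+\frac25+\frac29$. For $PSL_2(11)$ we use Lemma~\ref{l:mu}(3) with $\{a,b\}=\{2,11\}$ and $(r_1,c_1)=(5,5)$. For the Mathieu groups we use it with $\{a,b\}=\{2,3\}$, the pairs $(r_i,c_i)$ being $(5,10),(11,11)$ for $M_{12}$; $(11,11)$ for $M_{22}$; and $(23,23),(11,11)$ for $M_{24}$. The other entries come from Lemma~\ref{l:mu}(2), applied to the two largest Sylow subgroups.

The remaining groups, with $50\leqslant d<190$, are $PSL_3(q)$ for $q=7,8,9,11,13$, $PSL_4(4)$, $PSL_4(5)$, $PSL_5(3)$, $PSL_6(2)$, $PSL_7(2)$, $PSU_3(4)$, $PSU_3(5)$, $PSU_4(3)$, $PSU_5(2)$, $Sp_4(4)$, $PSp_4(5)$, $Sp_8(2)$, $\Omega_8^\pm(2)$, $^2B_2(8)$, $J_2$ and $HS$. Let $b$ be the characteristic for the groups of odd characteristic, and $b=3$ for the others. Then $|T|_{\{2,b\}'}<10^4<\lambda^{49}$, except for $PSL_7(2)$, where $|T|_{\{2,3\}'}<10^6$ and $d=127$.
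\end{proof}

\begin{lemma}\label{l:prim} Let $L$ be a primitive group of degree $n$. Then $w^+(L)\leqslant\lambda^{n-1}$, unless $n\geqslant10$ and $L\geqslant A_n$.
\end{lemma}

\begin{proof} We use the O'Nan--Scott theorem \cite[Chapter 4]{DM} and the solvability of outer automorphism groups of simple groups. A nontrivial transitive action of $A_s$, $s\geqslant10$, other than the natural one has degree at least $s(s-1)/2$ \cite[Theorem 5.2A]{DM}. So Lemma~\ref{l:wsimple} settles the almost simple case.

Let $L$ be affine and nonsolvable, with $n=p^a$. Then $w^+(L)\leqslant|PSL_a(p)|_{2'}<n^a$, which suffices for $n\geqslant190$ by \eqref{e:190}. For $n=25$, $49$, $64$, $81$, $121$, $125$, $128$, $169$ the numbers $|PSL_a(p)|_{2'}$ are $15$, $21$, $615195$, $47385$, $165$, $11625$, $78129765$, $273$, and each is less than $\lambda^{n-1}$. Otherwise $n\in\{8,16,27,32\}$ and $L$ has just one nonabelian composition factor $T$. It has $d(T)\leqslant n$ and is one of $A_5,\dots,A_8$, $PSL_3(2)$, $PSL_3(3)$, $PSL_5(2)$, so Lemma~\ref{l:wsimple}(3) applies.

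In the other cases the socle is $T^l$ with $T$ nonabelian simple and $l\geqslant2$, and $w^+(L)\leqslant w^+(T)^l\,l!$. Suppose that $L$ has a product action built on an almost simple primitive group of degree $e\geqslant5$. Then $n=e^l$ and $w^+(T)\leqslant\lambda^{e(e-1)/2-1}$, and we are done because $l(e(e-1)/2-1)+\log_\lambda l!\leqslant e^l-1$. For all remaining types, $n\geqslant|T|^{l/2}\geqslant60^{l/2}$, so $w^+(L)\leqslant n^2\,l!$. This is at most $\lambda^{n-1}$, directly if $l=2$ and by \eqref{e:190} if $l\geqslant3$.
\end{proof}

From now on in this section, $G$ is a counterexample to Theorem~\ref{t:main} of least order. Thus $H(G)$ is not solvable.

\begin{lemma}\label{l:min} The group $H(G)$ contains a minimal normal subgroup $N\cong S^k$ of $G$, with $S$ nonabelian simple and $C_G(N)=1$. No composition factor of $G/N$ is in $\mathcal X$, and $S$ is not $A_n$ for a prime power $n\geqslant7$.
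\end{lemma}

\begin{proof} By Lemma~\ref{l:H}(3), $H(G)M/M$ is solvable whenever $1\ne M\trianglelefteq G$. Hence $\Rad(G)=1$, and a minimal normal subgroup $N\leqslant H(G)$ has trivial centralizer.

Suppose that one of the other assertions fails, and let $M/M_0$ be the chief factor concerned. In each of its simple factors take a subgroup from the invariant class of prime power index, and let $Y/M_0$ be their product. By the Frattini argument, $G_1=N_G(Y)$ is a proper subgroup of prime power index. The group $N\cap G_1$ is not solvable, since it equals $N$ or contains $A_{n-1}$. By Lemma~\ref{l:H}(4), $G_1$ is a smaller counterexample.
\end{proof}

\begin{lemma}\label{l:noE} Let $n\geqslant10$. There do not exist a decomposition $N=\prod_{j=1}^t\prod_{c=1}^nN_{j,c}$ into a direct product and a subgroup $E=E_1\times\dots\times E_t\cong A_n^t$ of $G$ such that

$(1)$ $G$ permutes the subgroups $N_{j,c}$, and also the products $\prod_cN_{j,c}$;

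$(2)$ $E_j$ permutes $N_{j,1},\dots,N_{j,n}$ naturally and normalizes $N_{j',c}$ for $j'\ne j$;

$(3)$ $N_E(N_{j,c})$ centralizes $N_{j,c}$ for all $j,c$.
\end{lemma}

\begin{proof} Assume the contrary, and regard $G$ as a subgroup of $\Aut(N)$. Use $E_j$ to identify $N_{j,1},\dots,N_{j,n}$ with one group $X_j$, so that $E_j$ just permutes coordinates. Put $X=\prod X_j$; then $N=X^n$. An element $g\in G$ maps $N_{j,c}$ onto some $N_{j^g,c'}$ by an isomorphism $g_{j,c}\colon X_j\to X_{j^g}$.

For $\gamma\in\{1,\dots,n\}^t$ let $N_\gamma=\prod_jN_{j,\gamma_j}$, a copy of $X$. The group $G$ permutes these copies, and $g$ maps $N_\gamma$ onto $N_{\gamma^g}$ by an automorphism $g_\gamma$ of $X$. We have
\begin{equation}\label{e:coc}
(gh)_\gamma=g_\gamma h_{\gamma^g}.
\end{equation}
The group $E$ is transitive on the tuples $\gamma$, and $e_\gamma=1$ for $e\in E$. Hence the set $K$ of all $g_\gamma$ is the group induced on any one $N_\gamma$ by its normalizer in $G$. So $X\trianglelefteq K$ and $|K|<|G|$. By minimality, there are an ordering $p_1,\dots,p_m$ of $\pi(G)$, subgroups $Q_i\in\Syl_{p_i}(K)$, and an element $x\in X\setminus Q_1\cdots Q_m$. We shall construct a Sylow product of $G$ that misses $\hat x=(x,\dots,x)\in N$.

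\textit{Step 1.} Let $B_j\leqslant\Aut(X_j)^n$ consist of the elements of $G$ that normalize every $N_{j,c}$ and centralize every $N_{j',c}$ with $j'\ne j$. Put
$$L_j=\{\beta_1\mid(\beta_1,\dots,\beta_n)\in B_j,\ \beta_2=1\}\leqslant K.$$
As $E_j$ is $2$-transitive, any other pair of coordinates defines the same group. Therefore $g_{j,c}$ conjugates $L_j$ onto $L_{j^g}$, and $\prod L_j\trianglelefteq K$.

Let $g\in G$, $c\ne c'$ and $\ell=g_{j,c}\,g_{j,c'}^{-1}$. Take a $3$-cycle $e=(c\,c'\,c'')\in E_j$, and the corresponding $3$-cycle $e'\in E_{j^g}$ on the images under $g$ of these three factors. Then $\beta=ge'g^{-1}e^{-1}$ lies in $B_j$, has $\beta_c=\ell$, and is trivial outside $c,c',c''$. Take three further indices $d,d',d''$ and divide $\beta$ by its conjugate under $(c\,d)(d'\,d'')$. After permuting coordinates we obtain
\begin{equation}\label{e:ell}
(\ell,\ell^{-1},1,\dots,1)\in B_j.
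\end{equation}
In particular, $\ell\in L_j$. Taking $g\in B_j$, we see that \eqref{e:ell} holds for every $\ell\in L_j$.

Let $W=\prod_j(L_j\wr S_n)\leqslant\Aut(N)$. Its derived subgroup $W'$ is generated by $E$ and the elements \eqref{e:ell}, so $W'\leqslant G$. Let $K$ act diagonally on $N=X^n$. Then $K$ normalizes $W$. Since all $g_{j,c}\,g_{j,c'}^{-1}$ lie in $L_j$, we have $g\in Wg_\gamma$ for all $g$ and $\gamma$. Thus $WK=WG$.

\textit{Step 2.} Choose $R_i\in\Syl_{p_i}(S_n)$, fixing the point $1$ if $p_i\nmid n$. Then
$$P_i^+=\Big(\prod_j(Q_i\cap L_j)\wr R_i\Big)Q_i$$
is a Sylow $p_i$-subgroup of $WK$, and $u_\gamma\in Q_i$ for all $u\in P_i^+$ and all $\gamma$. Take $P_i\in\Syl_{p_i}(G)$ with $WP_i=WP_i^+$. Then $P_i\leqslant(P_i^+)^{v_i}$ for some $v_i\in W$. Replacing $P_i$ by a conjugate under $W'\leqslant G$, we can change $v_i$ arbitrarily modulo $W'$. So we may assume that each component of $v_i$ has the form $(\ell,1,\dots,1)\sigma$ with $\sigma\in\langle(2\,3)\rangle$.

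Call $\gamma$ \textit{generic} if none of its entries is $1$. By the form of $v_i$, every $y\in P_i$ has two properties. First, $y_\gamma\in Q_i$ whenever $\gamma$ and $\gamma^y$ are generic. Second, if $p_i\nmid n$, then $y$ maps each $N_{j,1}$ onto $N_{j^y,1}$.

\textit{Step 3.} Since $N\leqslant H(G)$, we have $\hat x=y_1\cdots y_m$ with $y_i\in P_i$. Fix $j$. For each $i=0,\dots,m$ there is exactly one $c$ such that the image of $N_{j,c}$ under $y_1\cdots y_i$ has second index $1$. This $c$ can change at step $i$ only if $p_i$ divides $n$, so it takes at most $1+|\pi(n)|<n$ values. Let $\gamma_j$ be any other value. Then all the tuples $\gamma^{y_1\cdots y_i}$ are generic, and \eqref{e:coc} gives $x=\hat x_\gamma\in Q_1\cdots Q_m$, a contradiction.
\end{proof}

Take a maximal chain $\Pi_0,\dots,\Pi_h$ of $G$-invariant partitions of the set of $k$ simple factors of $N$, from the partition with one block to the partition into singletons. Put $k_i=|\Pi_i|$ and $n_i=k_i/k_{i-1}$, and let $K_i$ be the kernel of $G$ on $\Pi_i$. The stabilizer of a block of $\Pi_{i-1}$ induces a primitive group $\Gamma_i$ on the $n_i$ blocks of $\Pi_i$ inside it, and $K_{i-1}$ induces a normal subgroup $J_i$ of $\Gamma_i$. The group $K_{i-1}/K_i$ is a subdirect product of $k_{i-1}$ copies of $J_i$, and $K_h/N$ is solvable. Call $i$ \textit{heavy} if $n_i\geqslant10$ and $J_i\geqslant A_{n_i}$.

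\begin{lemma}\label{l:heavy} If $i$ is heavy, then for some $l>i$ the group $\Gamma_l$ has a composition factor $A_{n_i-1}$ or $A_{n_i}$.
\end{lemma}

\begin{proof} Assume the contrary, and put $n=n_i$ and $M=K_i$. The derived subgroup $V/M$ of $K_{i-1}/M$ is a subdirect product of copies of $A_n$. Hence it is a direct product $V_1\times\dots\times V_t$ of diagonal subgroups with disjoint supports. Since $\Aut(A_n)=S_n$, we can number the points of each nontrivial orbit of $V_j$ on $\Pi_i$ by $1,\dots,n$ so that $V_j$ acts on all these orbits in the same way. Let $N_{j,c}$ be the product of the simple factors in the blocks numbered $c$. These subgroups satisfy condition (1) of Lemma~\ref{l:noE}.

Let $P\in\Syl_2(M)$. By the Frattini argument we can choose $E\leqslant N_V(P)$ minimal subject to $EM=V$. Then $E\cap M\leqslant\Phi(E)$, and $E$ is perfect. Fix a block $b\in\Pi_i$ and let $N(b)$ be the product of its members. We claim that the stabilizer $E_b$ centralizes $N(b)$.

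Let $\Delta$ be the group induced by $G_b$ on $N(b)$. Every nonabelian composition factor of $\Delta/N(b)$ is a composition factor of some $\Gamma_l$ with $l>i$. The images of $V_b$ and $M$ in $\Delta$ are normal and contain $N(b)$, while $V_b/M\cong A_{n-1}\times A_n^{t-1}$. By our assumption these images coincide. So the image of $E_b$ lies in the normalizer of a Sylow $2$-subgroup in the image of $M$, and it is solvable by the Feit--Thompson theorem. It remains to show that $E_b$ is perfect.

Suppose that $E_b$ maps onto a group $C_p$ of prime order. Inducing this map, we get a homomorphism $\psi\colon E\to C_p\wr A_n$ such that $\psi(E)$ maps onto $A_n$ and $\psi(E_b)$ maps onto $C_p$. The kernel of $E\to A_n$ is perfect modulo $E\cap M$. Hence
$$B=\psi(E)\cap C_p^n=\psi(E\cap M)\leqslant\Phi(\psi(E)).$$
Being perfect, $\psi(E)$ lies in $I\rtimes A_n$, where $I$ is the group of vectors with zero sum. An $A_n$-invariant subgroup of $C_p^n$ either contains $I$ or consists of constant vectors. If $B=I$, then $\psi(E)=I\rtimes A_n$, contrary to $B\leqslant\Phi(\psi(E))$. So $\psi(E)$ is a perfect central extension of $A_n$, that is, $A_n$ or $2.A_n$. In both groups the preimage $\psi(E_b)$ of $A_{n-1}$ is perfect. This contradiction proves the claim.

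The claim holds for all $b$, so $E\cap M\leqslant C_G(N)=1$. Thus $E\cong A_n^t$ satisfies conditions (2) and (3) of Lemma~\ref{l:noE}, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:red}] By Lemmas~\ref{l:delta} and \ref{l:min}, $\delta(G/N)\geqslant1/w(G/N)$ for every ordering. So it suffices to show that $w(G/N)\leqslant\lambda^{k-1}$.

A subdirect product of $a$ copies of a group $J$ has a normal series with $a$ factors, each isomorphic to a normal subgroup of $J$. Hence $w(G/N)\leqslant\prod_iw(J_i)^{k_{i-1}}$. Let $s_i$ be the largest $s\geqslant9$ such that $A_s$ is a composition factor of $\Gamma_i$, and let $s_i=1$ if there is none. If $i$ is not heavy, then
$$\log_\lambda w(J_i)\leqslant(n_i-1)-(s_i-1).$$
Indeed, either Lemma~\ref{l:prim} applies to $\Gamma_i$, or $J_i=1$ and $s_i=n_i$. If $i$ is heavy, then $s_i=n_i$, and by Lemma~\ref{l:wsimple}(2) the same inequality holds with $n_i(n_i-3)/2$ added on the right. Since $\sum_ik_{i-1}(n_i-1)=k-1$, we get
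$$\log_\lambda w(G/N)\leqslant k-1+\sum_{i\text{ heavy}}\frac{k_i(n_i-3)}2-\sum_{l=1}^hk_{l-1}(s_l-1).$$
By Lemma~\ref{l:heavy} we can assign to each heavy $i$ an index $l>i$ with $n_i-3\leqslant s_l-1$. As $\sum_{i<l}k_i\leqslant2k_{l-1}$, the terms assigned to a given $l$ add up to at most $k_{l-1}(s_l-1)$. So the first sum does not exceed the second.
\end{proof}

\section{The Proof of Proposition~\ref{p:simple}}

We begin with thin triples of some small groups. In the next two lemmas $T=PSL_2(q)$ with $q=p^f\geqslant4$, and maps act on the left.

\begin{lemma}\label{l:L2} Let $\varepsilon=\pm1$, $e=(2,q-1)$, and let $r$ be a prime dividing $(q-\varepsilon)/e$. Then $T$ has a thin $r$-triple $(A,R,U)$, where $A$ is cyclic of order $(q+\varepsilon)/e$ and $U\in\Syl_p(T)$.
\end{lemma}

\begin{proof} Identify the natural module with the algebra $V=\mathbb F_q\times\mathbb F_q$ if $\varepsilon=1$, and $V=\mathbb F_{q^2}$ if $\varepsilon=-1$. Let $\sigma$ be the nontrivial $\mathbb F_q$-automorphism of $V$. Together with the $p$th power map it generates an abelian group $\Sigma$ of order $2f$. The image of $V^\times\Sigma$ in $\Aut(T)=P\Gamma L_2(q)$ has index $q(q+\varepsilon)/2$, which is prime to $r$. So we can take for $R$ the image of $M\Sigma_r$, where $M\in\Syl_r(V^\times)$ and $\Sigma_r\in\Syl_r(\Sigma)$.

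Let $U$ fix the line $\langle1\rangle$. The $R$-orbit $\mathcal O$ of this line consists of the $n=(q-\varepsilon)_r\geqslant3$ lines $\langle v\rangle$ with $v\in M$. As $\sigma$ inverts $V^\times/\mathbb F_q^\times$, it fixes $(2,n)$ lines of $\mathcal O$, and $e$ lines in all.

Choose a $\sigma$-invariant nondegenerate quadratic form $\kappa$ on $V$, anisotropic if $\varepsilon=1$ and split if $\varepsilon=-1$. In the first case a suitable form $x^2+cxy+y^2$ will do. In the second case take $\kappa(v)=\varphi(v)\varphi(\sigma v)$ with $\varphi$ linear, so that the isotropic lines can be any two lines interchanged by $\sigma$. If $\varepsilon=-1$ and $n\leqslant4$, then $q+1\geqslant2n$, and we choose them outside $\mathcal O$. The group of rotations of $\kappa$ is a cyclic subgroup of $SL_2(q)$ of order $q+\varepsilon$, transitive on the vectors with any given nonzero value of $\kappa$. Let $A$ be its image in $T$.

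Call a line of $\mathcal O$ \textit{good} if it is neither isotropic nor fixed by $\sigma$. There are $n-(2,n)$ good lines if $n\leqslant4$, and at least $n-(2,n)-2$ otherwise. Since $n$ is a prime power, at least $2n/5$ lines are good.

Let $x\in R$ map $\langle1\rangle$ to a good line $\ell=\langle v\rangle$, where $v\in M$. Multiplication by $\sigma(v)/v$ has determinant $1$ and defines an element $b_\ell\in R\cap T$ taking $v$ to $\sigma(v)$. Some rotation $a$ also takes $v$ to $\sigma(v)$. Then $a^{-1}b_\ell$ fixes $v$, so it lies in $xUx^{-1}$. Hence $b_\ell x\in AxU$. The element $b_\ell x$ maps $\langle1\rangle$ to the good line $\sigma\ell\ne\ell$, and $b_{\sigma\ell}=b_\ell^{-1}$. Thus at least $\frac25|R|$ elements of $R$ fall into pairs, each pair lying in one double coset. So $\rho(A,R,U)\leqslant4/5$.
\end{proof}

\begin{lemma}\label{l:L2even} If $q$ is even, then $T$ has a thin $2$-triple $(A,R,B)$ with $A$ and $B$ cyclic of orders $q+1$ and $q-1$.
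\end{lemma}

\begin{proof} Let $R$ consist of the maps $z\mapsto\varphi(z)+t$ of the projective line, where $t\in\mathbb F_q$ and $\varphi$ is a field automorphism of $2$-power order. Let $B$ be the stabilizer in $T$ of the ordered pair $(0,1)$. Fix $c\in\mathbb F_q\setminus\{0,1\}$. Let $A$ be a cyclic subgroup of order $q+1$ inverted by the involution $u\colon z\mapsto z+c$; it is regular on the line.

An element $x\in R$ maps $(0,1)$ to a pair $(t,t+1)$. Take $a\in A$ with $a(t)=t+1+c$. The involution $ua$ maps $t$ to $t+1$, and hence $t+1$ to $t$. So $a$ agrees on $(t,t+1)$ with the nontrivial translation $\tau\colon z\mapsto z+1+c$. Therefore $\tau x\in AxB$ for all $x\in R$, and $\rho(A,R,B)\leqslant1/2$.
\end{proof}

\begin{lemma}\label{l:three} The group $PSL_2(7)$ has a thin $7$-triple, and $PSL_3(3)$ has a thin $13$-triple, in which $A$ is a Sylow $2$-subgroup and $B$ is a Sylow $3$-subgroup.
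\end{lemma}

\begin{proof} Denote the group by $T$ and the prime by $r$. Choose Sylow subgroups $A,R,B$ at random; here $|R|=r$. Let $m_1,m_2,\dots$ be the numbers of elements of $R$ in the $(A,B)$-double cosets. By \eqref{e:nu}, the mean of $\sum m_i^2$ is $r\mu(T)$. If $R$ meets at least $r-j$ double cosets, then $\sum m_i^2\leqslant r+j(j+1)$.

For the character of degree $8$ of $PSL_2(7)$, the fixed spaces of $A,R,B$ have dimensions $1,2,2$. By Lemma~\ref{l:mu}(1), $7\mu(T)\geqslant7(1+\frac48)>9$. So for some choice $R$ meets at most $5$ double cosets. For the characters of degrees $27$ and $39$ of $PSL_3(3)$, the dimensions are $2,3,1$ and $2,3,3$. So $13\mu(T)\geqslant13(1+\frac6{27}+\frac{18}{39})>19$, and for some choice $R$ meets at most $10$ double cosets. Both $5/7$ and $10/13$ are less than $4/5$.
\end{proof}

\begin{lemma}\label{l:lift} Let $R\in\Syl_r(\Aut(S))$ normalize a subgroup $L$ of $S$ such that $L/O_2(L)$ is a nontrivial direct power of a nonabelian simple group $T$. Let $(A,R_T,B)$ be a thin $r$-triple of $T$. If $r$ is odd and $O_2(L)\ne1$, assume that $A$ is a $2$-group. Then $S$ has a thin $r$-triple $(\tilde A,R,\tilde B)$ with $\tilde A,\tilde B\leqslant L$, $\pi(\tilde A)=\pi(A)$ and $\pi(\tilde B)=\pi(B)$.
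\end{lemma}

\begin{proof} Apply Lemma~\ref{l:power} to $LR/O_2(L)$. We may assume that $O_2(L)\neq1$. Let $\tilde B$ be any complement to $O_2(L)$ in the preimage of the group $B^*$, which has odd order. Define $\tilde A$ likewise if $r=2$, and as the full preimage of $A^*$ if $r$ is odd. Then $O_2(L)$ lies in $R$ or in $\tilde A$, so the value of $\rho$ is unchanged.
\end{proof}

We now prove the proposition. We regard $A_5$, $A_6\cong Sp_4(2)'$, $PSL_3(2)$ and $^2G_2(3)'$ as the groups $PSL_2(q)$ with $q=4,9,7,8$, and $G_2(2)'$ as $PSU_3(3)$. In Cases 1--3 we establish (a) or (b). In the other cases we establish (c). For this it suffices to find a thin $r$-triple whose outer terms lie in full subgroups of orders coprime to each other and to $r$.

\textit{Case 1: $\Out(S)=1$.} By Thompson's theorem quoted in the introduction, some Sylow product of $S$ is proper. Its factors satisfy (b).

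\textit{Case 2: $S=A_n$, $n\geqslant7$.} We may assume that $n$ is not a prime power. Let $1=a_1<a_2<\dots<a_t<n$ consist of $1$ and the numbers $n_p$ for $p\in\pi(n)$. Let $Y_i$ be the stabilizer of $\{1,\dots,a_i\}$ in $S_n$. The index of $Y_1$ is $n$, and $\binom n{n_p}$ is prime to $p$. Every element of $Y_1\cdots Y_t$ maps $1$ into $\{1,\dots,a_t\}$. So (b) holds.

\textit{Case 3: $S={}^2B_2(q)$.} We use \cite{Suz}. The group $\Aut(S)$ acts on $q^2+1$ points, $S$ is $2$-transitive, and each involution fixes exactly one point. There are semiregular cyclic Hall subgroups $T_\pm$ of orders $q\pm\sqrt{2q}+1$, and $T_\pm$ is transitive on the involutions of $N_S(T_\pm)$. The fixed points of these involutions therefore form a set $\Delta_\pm$ of size $|T_\pm|$, invariant under $Y_\pm=N_{\Aut(S)}(T_\pm)$. After conjugation we may assume that $\Delta_+$ and $\Delta_-$ have a common point. Let $Y_0$ be its stabilizer in $\Aut(S)$.

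The groups $Y_+,Y_0,Y_-$ supplement $S$, and their indices have greatest common divisor $1$, because $|T_+||T_-|=q^2+1$. If $g\in Y_+Y_0Y_-$, then $\Delta_+^g$ meets $\Delta_-$. The mean of $|\Delta_+^g\cap\Delta_-|$ over $g\in S$ is $1$, and by $2$-transitivity some value is at least $2$. So some value is $0$, and (b) holds.

\textit{Case 4: $S$ is of Lie type over a field of odd order $q=p^f\geqslant5$.} Let $r=2$, $R\in\Syl_2(\Aut(S))$, and $q\equiv\varepsilon\pmod4$. We apply Lemmas~\ref{l:L2} and \ref{l:lift} with $T=PSL_2(q)$. The subgroup $\tilde B$ will lie in a Sylow $p$-subgroup.

If $S={}^2G_2(q)$, then $R$ lies in an involution centralizer $2\times PSL_2(q)$, and we take $L=PSL_2(q)$. Here $\tilde A$ is a cyclic Hall subgroup of order $(q-1)/2$, so it is full.

In the other groups $R$ normalizes the product $L$ of a commuting family. For $S=PSL_2(q)$ take $L=S$. For $S=G_2(q)$, the group $R$ centralizes an involution of $S$, and we take the subgroup $SL_2(q)\circ SL_2(q)$ of its centralizer. Otherwise automorphisms preserve the set of fundamental subgroups, and we use Lemma~\ref{l:Asch} with $P=R\cap S$. By Lemma~\ref{l:tori}, $\tilde A$ lies in a conjugate of $D_{-\varepsilon}$, whose order is prime to $2p$.

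\textit{Case 5: $S$ is of Lie type over a field of even order $q\geqslant4$, and $S\ne{}^2B_2(q)$.} Again $T=PSL_2(q)$. Suppose first that $S$ is linear, unitary or symplectic of dimension $n$. Put $\varepsilon=-1$ in the linear case and $\varepsilon=1$ otherwise, and take $r\in\pi(q-\varepsilon)$. Let $L=SL_2(q)^t$, where $t=\lfloor n/2\rfloor$, be given by a decomposition of the natural module into $t$ planes and at most one line. The decomposition is orthogonal if there is a form. Since $|S|_r=(q-\varepsilon)_r^t\,(t!)_r$, the normalizer of $L$ contains a Sylow $r$-subgroup of $S$. The class of $L$ is invariant under all automorphisms of odd order, so some $R\in\Syl_r(\Aut(S))$ normalizes $L$. Lemmas~\ref{l:L2}, \ref{l:lift} and \ref{l:tori} give a thin triple with outer terms in a conjugate of $D_{-\varepsilon}$ and in a Sylow $2$-subgroup.

Now let $S$ be of type $D_n$ or $^2D_n$ with $n\geqslant4$, or exceptional, and take $r=2$. The group $R$ normalizes a Borel subgroup. Consider the parabolic subgroup over it defined by the following nodes of the diagram of $\mathbf G$: the branch node for $D_n$ and $E_n$, either node for $G_2$, and the two end nodes for $F_4$. It is $R$-invariant. Let $L$ be the subgroup generated by its $2$-elements. Then $L/O_2(L)$ is $SL_2(q)$, or $SL_2(q)^2$ for $S=F_4(q)$. Apply Lemmas~\ref{l:L2even} and \ref{l:lift}, choosing the complements in a Levi subgroup. By Lemma~\ref{l:tori}, the outer terms lie in conjugates of $D_{-1}$ and $D_1$, which have coprime odd orders.

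\textit{Case 6: all remaining groups.} These are the sporadic groups, the Tits group, and the groups of Lie type with $q\in\{2,3\}$. By Case 1 we assume $\Out(S)\ne1$, which excludes $E_8(q)$ and fourteen sporadic groups. In each instance below, $r$ does not divide $|\Out(S)|$, and the outer terms of the thin triple of $T$ have prime power orders. So Lemma~\ref{l:lift} gives (c), with Sylow subgroups as the full subgroups, once we exhibit $L$ normalized by a Sylow $r$-subgroup of $S$.

Let $S$ be classical of order divisible by $5$. Take $r=5$ and $T=PSL_2(q^2)$, and use Lemma~\ref{l:L2}. Choose as many independent $4$-spaces in the natural module as possible, say $t$. They are to be nondegenerate and pairwise orthogonal if there is a form, and of minus type in the orthogonal case. Then $|S|_5=5^t(t!)_5$. Each space carries a group $SL_2(q^2)\leqslant Sp_4(q)$, or $\Omega_4^-(q)\cong PSL_2(q^2)$ in the orthogonal case. Choosing these groups alike, we obtain a product $L$ normalized by a Sylow $5$-subgroup.

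If $S$ is $F_4(q)$, $E_6(q)$, $^2E_6(q)$ or $E_7(q)$, then $|S|_5=25$. The group $S$ contains $F_4(q)$, hence $Spin_8^+(q)$, and hence a central product $L$ of two copies of $SL_2(q^2)$. Again take $r=5$.

The other groups are listed in the table, each with a subgroup of index prime to $r$ that has an evident normal subgroup $L$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$S$&$r$&subgroup&$T$&Lemma\\ \hline
$M_{12},\ M_{22},\ J_3,\ O'N$&5&$A_5$&$PSL_2(4)$&\ref{l:L2}\\
$J_2,\ He,\ Suz,\ Fi_{22},\ Fi_{24}'$&5&$A_5\times C_5$&$PSL_2(4)$&\ref{l:L2}\\
$HS,\ McL,\ HN$&7&$PSL_2(7)$&$PSL_2(7)$&\ref{l:three}\\
$PSU_3(3),\ G_2(3)$&7&$PSL_2(7)$&$PSL_2(7)$&\ref{l:three}\\
$PSL_3(3),\ {}^2F_4(2)'$&13&$PSL_3(3)$&$PSL_3(3)$&\ref{l:three}\\
$^3D_4(2)$&2&$2^{1+8}{:}PSL_2(8)$&$PSL_2(8)$&\ref{l:L2even}\\
$^3D_4(3)$&2&$(SL_2(27)\circ SL_2(3)).2$&$PSL_2(27)$&\ref{l:L2}\\ \hline
\end{tabular}
\end{center}

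This completes the proof of Proposition~\ref{p:simple}.\qed

\section{The Proof of Theorem~\ref{t:main}}

Let $G$ be a counterexample of least order, and let $N\cong S^k$ be as in Theorem~\ref{t:red}. By Lemma~\ref{l:min}, $S$ does not satisfy condition (a) of Proposition~\ref{p:simple}.

Suppose that (b) holds. Embed $G$ in $\Aut(S)\wr S_k$ and put $G_i=G\cap(Y_i\wr S_k)$. Since $Y_iS=\Aut(S)$, we have $|G:G_i|=|\Aut(S):Y_i|^k$. So for every prime, some $G_i$ contains a Sylow subgroup of $G$ for that prime. Hence $G_1\cdots G_t$ contains a Sylow product, and therefore contains $N$. But every coordinate of an element of $G_1\cdots G_t$ lies in $Y_1\cdots Y_t$. This contradicts $S\not\subseteq Y_1\cdots Y_t$.

Thus (c) holds, with a prime $r$ and full subgroups $A$ and $B$. Order the primes so that $\pi(A)$ comes first, then $r$, then $\pi(B)$, and then all the others. By Theorem~\ref{t:red}, $G/N$ has a Sylow product $\overline Z$ with this ordering such that $|\overline Z|\geqslant(4/5)^{k-1}|G/N|$. We lift its factors to $G$.

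Lift the $r$-factor to any $R\in\Syl_r(G)$, and let $A^*,B^*\leqslant N$ be given by Lemma~\ref{l:power}. As $A$ is full, the Frattini argument gives $G=N\,N_G(A^*)$, and $|G:N_G(A^*)|=|S:N_S(A)|^k$ is coprime to $|A|$. So the factors of $\overline Z$ for the primes in $\pi(A)$ lift to Sylow subgroups of $G$ lying in $N_G(A^*)$. By Lemma~\ref{l:H}(1), their product $X$ is a union of cosets $xA^*$, and there are at most $|G|_{\pi(A)}/|A^*|$ of these. In the same way, the factors for $\pi(B)$ lift to a product $Y$ that is a union of at most $|G|_{\pi(B)}/|B^*|$ cosets $B^*y$. Consequently,
$$|XRY|\leqslant\frac{|G|_{\pi(A)}}{|A^*|}\cdot\frac{|G|_{\pi(B)}}{|B^*|}\cdot|A^*RB^*|\leqslant(4/5)^k\,|G|_{\pi(A)}\,|G|_r\,|G|_{\pi(B)}.$$
Lifting the remaining factors arbitrarily, we obtain a Sylow product $Z$ of $G$ with image $\overline Z$ and $|Z|\leqslant(4/5)^k|G|$.

On the other hand, $N\leqslant H(G)$, so $Z$ is a union of cosets of $N$ by Lemma~\ref{l:H}(2). Hence $|Z|=|N||\overline Z|\geqslant(4/5)^{k-1}|G|$. This contradiction proves the theorem.\qed

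\end{document}
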